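\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}

\title{A Short Proof of the Sharp Typical Distance\\
in One-Step-Cliff Nielsen Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D=2^n$, and let $d_Q$ be the Nielsen distance on $\PU(D)$ that penalizes
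Pauli directions of weight at least three by the factor $Q$.  Fang proved
that, for $Q=D^2$, a Haar-random element lies at distance
$(\pi/\sqrt3+O(D^{-1/8}(\log D)^{1/2}))D$ from the identity with probability
$1-\exp\{-\Omega(D^{7/4}\log D)\}$.  We give a short proof of this theorem.
The proof also reduces the relative error to $D^{-1/2+\delta}$, covers every
penalty $Q\le D^{4-\epsilon}$, and identifies the exact large-deviation rate
of subcritical balls.

The argument is a union bound.  A Dyson-series covering, of the kind used by
Liu and Zheng to estimate diameters, places a cliff ball inside a small family
of bi-invariant balls of almost the same normalized radius.  A Szeg\H{o}
inequality bounds the measure of each of these.  No Jacobi fields or volume
computations for the cliff metric are needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the geometric model of quantum computation, the complexity of an $n$-qubit
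unitary is its distance from the identity in a right-invariant metric that
makes many-body Hamiltonians expensive \cite{NielsenQIC,NielsenScience}.  The
simplest such metric on $\PU(D)$, $D=2^n$, has a single step: the squared norm
of a Pauli direction is $1$ if it involves at most two qubits, and $Q$
otherwise.  For $Q=D^2$, Fang \cite{Fang} found the leading term of the
distance $d_Q$ to a Haar-random point by comparing Jacobian determinants along
geodesics.  We show that a counting argument suffices.

The constant comes from the bi-invariant metric.  For $U\in U(D)$ with
eigenangles $\theta_1,\ldots,\theta_D\in(-\pi,\pi]$, put
\begin{equation}\label{eq:r}
 r(U)=\Bigl(\frac1D\sum_{j=1}^D\theta_j^2\Bigr)^{1/2}.
\end{equation}
Charging the full penalty in every direction gives
$d_Q([I],[U])\le\sqrt Q\,r(U)$, and $r(U)^2$ has Haar mean $\pi^2/3$.  What
has to be proved is that the cheap directions save nothing at leading order.
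The reason is that they offer too few choices.  At $Q=D^2$ they lead to at
most $\exp(D^{1+\delta})$ essentially different points, and each of these has
probability at most $\exp(-\eta^2D^2/6)$ of lying within bi-invariant distance
$\pi/\sqrt3-\eta$ of a random target.

Theorem~\ref{thm:main} makes this precise.  For $Q=D^2$, fixed $\delta>0$ and
large $D$, it gives
\[
 \Prob\left\{\left|\frac{d_Q([I],[U])}{D}-\frac\pi{\sqrt3}\right|\ge\eta\right\}
 \le e^{-\eta^2D^2/7}
 \qquad\text{for all }\eta\ge D^{-1/2+\delta}.
\]
Fang's theorem is the case $\eta\asymp D^{-1/8}(\log D)^{1/2}$.  The same
comparison determines the exponential decay rate of every ball of subcritical
radius (Theorem~\ref{thm:rate}), which was left open in \cite{Fang}.

\subsection*{Relation to prior work}

Brown obtained exponential lower bounds for typical distances from the
Bishop--Gromov inequality \cite{BrownBG}.  The proof of the sharp constant in
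\cite{Fang} uses a conjugate-time bound, a rescaling of the Jacobi equations,
Kato transport, a regularized determinant comparison, a transfer between
spherical averages, Weyl integration, and an Abel estimate.  Fang extended
that method to $(\log D)^2\ll Q\ll D^{8/3}(\log D)^{-8/3}$ in
\cite{FangVariable}.  We use none of these steps.  From these two papers we
borrow the easy upper bounds of Lemma~\ref{lem:upper} and the trial densities
in Section~\ref{sec:rate}, and we include their proofs.

The work closest to ours in method is that of Liu and Zheng \cite{LiuZheng}.
They project a path onto the low-weight directions and use the Dyson expansion
to cover a cliff ball by bi-invariant balls.  Our
Proposition~\ref{prop:comparison} is a projective form of their covering
estimate \cite[Lemma~3.1]{LiuZheng}, and the idea behind it is theirs.  We
give a shorter proof, in which one packing bound replaces the rounding of
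Dyson coefficients and the subsequent correction to unitary matrices.  Liu and
Zheng apply their estimate with balls of a fixed small radius.  For
$Q=D^\lambda$ this gives the order $D^{\min\{\lambda/2,2\}+o(1)}$ of the
diameter and of the typical distance, but not the constant.  Our contribution
is to apply the covering at radii up to the threshold $\pi/\sqrt3$, together
with a sharp tail bound for $r$.

The other ideas also have precedents.  Discarding the high-weight part of a
Hamiltonian goes back to \cite{NielsenScience}; see \cite{BrownPoly} for the
error in the bi-invariant distance.  Time-dependent local evolutions were
counted in \cite{Poulin}.  Fang \cite[Section~5]{FangEinstein} combined a net
with concentration of measure to find the typical distance to the group
generated by local unitaries and qubit permutations.  The random-matrix
inequality of Lemma~\ref{lem:szego} is a known companion of the strong
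Szeg\H{o} theorem \cite[Section~2]{JohanssonLambert}; we include a proof by
the symmetric-function method of \cite{Gessel,BumpDiaconis}.

\subsection*{Outline of the proof}

Follow only the low-weight part of the Hamiltonian of a minimizing path to
$[U]$.  This leads to a unitary $V$ with
$r(V^{-1}U)\le d_Q([I],[U])/\sqrt Q$.  Over a short time, a low-weight
evolution stays extremely close to a fixed linear space whose dimension is a
power of $\log D$.  Cutting the path into short pieces therefore shows that
all possible $V$ lie near a fixed set of at most $\exp(\sqrt Q\,D^\delta)$
unitaries.  A union bound over this set finishes the proof.

Section~\ref{sec:comparison} constructs the set.  Section~\ref{sec:cue} proves
the tail bound for $r$ and the main theorem.  Section~\ref{sec:rate} treats
balls of fixed normalized radius and is not needed for the main theorem.

\section{Model and main results}\label{sec:model}

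We regard the complex $D\times D$ matrices, $D=2^n$, as a real Euclidean space
with norm
\[
 \|X\|_0=\bigl(D^{-1}\Tr X^\dagger X\bigr)^{1/2}.
\]
This norm is invariant under left and right multiplication by unitaries, and
$\|X\|_0\le\|X\|_{\op}$.  A Pauli string $\sigma$ is a tensor product of $n$
factors, each a Pauli matrix or $I_2$.  Its weight is the number of factors
other than $I_2$.  The matrices $i\sigma$ of positive weight are an
orthonormal basis of $\mathfrak{su}(D)$.  Let $P$ be the orthogonal projection
onto the span of those of weight one or two, of which there are
\[
 M=3n+9\binom n2\asymp(\log D)^2.
\]
For $Q\ge1$ and $X\in\mathfrak{su}(D)$, set
\[
 \|X\|_Q^2=\|PX\|_0^2+Q\|X-PX\|_0^2.
\]
A path in $\PU(D)=U(D)/U(1)$ with lift $g(t)\in SU(D)$ has speed
$\|g'g^{-1}\|_Q$.  This defines the one-step-cliff metric, with distance $d_Q$
and open balls $B_Q$.  For $Q=D^2$ it is the metric of \cite{Fang}.  We write
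$\mu_D$ for the Haar probability measure on $\PU(D)$.

\begin{theorem}[Haar-typical distance]\label{thm:main}
Fix $0<\delta\le1$.  There is $D_\delta$ such that, whenever
$D\ge D_\delta$, $1\le Q\le D^4$ and $\eta\ge Q^{1/4}D^{-1+\delta}$, a
Haar-random $[U]\in\PU(D)$ satisfies
\begin{equation}\label{eq:main}
 \Prob\left\{\left|\frac{d_Q([I],[U])}{\sqrt Q}-\frac\pi{\sqrt3}\right|
 \ge\eta\right\}\le e^{-\eta^2D^2/7}.
\end{equation}
\end{theorem}

The next statement is \cite[Theorem~2.1]{Fang}, with explicit constants.

\begin{corollary}\label{cor:fang}
Let $Q=D^2$ and $\eta_D=(M/D^{1/2})^{1/4}$.  For all large $D$,
\[
 \Prob\left\{\left|\frac{d_Q([I],[U])}{D}-\frac\pi{\sqrt3}\right|
 \ge\eta_D\right\}\le\exp\Bigl\{-\tfrac17M^{1/2}D^{7/4}\Bigr\}.
\]
Moreover, $d_Q([I],[U])/D$ tends to $\pi/\sqrt3$ in probability and in $L^p$
for each $1\le p<\infty$.
\end{corollary}

For a probability measure $\nu$ on the unit circle $\mathbb T$ and for $x>0$,
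define
\begin{equation}\label{eq:J}
 \cI(\nu)=-\iint\log|z-w|\,d\nu(z)\,d\nu(w),
 \qquad
 J(x)=\inf\Bigl\{\cI(\nu):\int\vartheta\,d\nu\le x^2\Bigr\},
\end{equation}
where $\vartheta$ is the continuous function on $\mathbb T$ given by
$\vartheta(e^{i\theta})=\theta^2$ for $|\theta|\le\pi$.

\begin{theorem}[Exact small-ball rate]\label{thm:rate}
Fix $\epsilon>0$ and let $Q=Q_D$ satisfy $1\le Q\le D^{4-\epsilon}$.  If
$x>\pi/\sqrt3$, then $B_Q([I],x\sqrt Q)=\PU(D)$.  If $0<x<\pi/\sqrt3$, then
\begin{equation}\label{eq:rate}
 \lim_{D\to\infty}-\frac1{D^2}\log\mu_D\bigl(B_Q([I],x\sqrt Q)\bigr)
 =J(x)\in(0,\infty).
\end{equation}
Furthermore,
\begin{equation}\label{eq:local}
 \lim_{x\uparrow\pi/\sqrt3}\frac{J(x)}{(\pi^2/3-x^2)^2}=\frac1{16\zeta(3)}.
\end{equation}
\end{theorem}

At $Q=D^2$ this contains \cite[Theorem~2.2 and Corollary~2.3]{Fang}.

\subsection*{Conventions}

The dimension $D$ always runs through powers of two.  In probabilities and
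expectations, $U$ is Haar distributed on $U(D)$, so that $[U]$ has law
$\mu_D$.  We abbreviate
\[
 x_\star=\frac\pi{\sqrt3},\qquad \rho(U)=\frac{d_Q([I],[U])}{\sqrt Q}.
\]
Recall that $r(V^{-1}U)$ is the distance from $V$ to $U$ in the bi-invariant
Riemannian metric on $U(D)$ defined by $\|\cdot\|_0$.  Indeed, the geodesics
from $V$ are the curves $Ve^{tX}$, and the principal logarithm has the least
norm among all skew-Hermitian logarithms; see
\cite[Appendix~B.3]{AubrunSzarek}.  Since
$|\theta|\le\frac\pi2|e^{i\theta}-1|$ for $|\theta|\le\pi$,
\begin{equation}\label{eq:chord}
 r(V^{-1}U)\le\tfrac\pi2\|U-V\|_0.
\end{equation}

\section{Comparison with the bi-invariant distance}\label{sec:comparison}

\subsection{Logarithmic paths}

The two bounds in the first lemma come from \cite{Fang} and
\cite{FangVariable}, respectively.

\begin{lemma}\label{lem:upper}
Every $U\in U(D)$ satisfies $\rho(U)\le r(U)$ and $\rho(U)\le x_\star$.
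\end{lemma}

\begin{proof}
Let $X$ be the traceless part of the principal logarithm of $U$, so that
$\|X\|_0\le r(U)$.  The path $[e^{tX}]$, $0\le t\le1$, ends at $[U]$ and has
length $\|X\|_Q\le\sqrt Q\,r(U)$.  This is the first bound.  Apply it to
$e^{i\phi}U$, which has the same projective class, and average over $\phi$:
\[
 \rho(U)^2\le\frac1{2\pi}\int_{-\pi}^\pi r(e^{i\phi}U)^2\,d\phi
 =\frac1{2\pi}\int_{-\pi}^\pi\theta^2\,d\theta=x_\star^2.\qedhere
\]
\end{proof}

\subsection{A net for low-weight evolutions}

Let $\mathfrak l$ be the real span of the matrices $i\sigma$ of weight at most
two.  It includes $iI$ and has dimension $M+1$.  For $h>0$, let
$\cK(h)\subset U(D)$ be the set of endpoints $V(1)$ of the solutions of
\begin{equation}\label{eq:ode}
 V'=LV,\qquad V(0)=I,
\end{equation}
as $L:[0,1]\to\mathfrak l$ ranges over the continuous maps with
$\|L(t)\|_{\op}\le h$.

\begin{lemma}\label{lem:net}
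For $h>0$ and integers $k,m\ge1$, there is a set $\cN\subset U(D)$ with
\[
 \log|\cN|\le m(M+1)^k\log(1+h^{-k})
\]
such that every element of $\cK(mh)$ is within $4mh^k$ of $\cN$ in the norm
$\|\cdot\|_0$.
\end{lemma}

\begin{proof}
Put $\tau=h^k$.  Let $S$ be the real span of all products of fewer than $k$
elements of $\mathfrak l$, the empty product being $I$.  Then
$\dim S\le\sum_{j<k}(M+1)^j\le(M+1)^k$.  Iterating
$V(t)=I+\int_0^tL(s)V(s)\,ds$ gives
\[
 V(1)=\sum_{j=0}^{k-1}\int L(t_1)\cdots L(t_j)\,dt
 +\int L(t_1)\cdots L(t_k)V(t_k)\,dt,
\]
with each integral taken over the simplex $1\ge t_1\ge t_2\ge\cdots\ge0$.
The sum lies in $S$.  If $\|L(t)\|_{\op}\le h$, the last term has norm at most
$\tau$, because $V(t_k)$ is unitary.  So every element of $\cK(h)$ is within
$\tau$ of its orthogonal projection on $S$, and this projection has norm at
most $1$.

Suppose that $N$ elements of $\cK(h)$ have mutual distances greater than
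$4\tau$.  Their projections have mutual distances greater than $2\tau$.  The
balls in $S$ of radius $\tau$ about the projections are thus disjoint, and
they lie in the ball of radius $1+\tau$ about $0$.  Comparing volumes gives
$N\le(1+1/\tau)^{\dim S}$.  Let $\cN_0$ be a maximal family of this kind.  By
maximality, every element of $\cK(h)$ is within $4\tau$ of $\cN_0$.

Let $\cN$ consist of all products of $m$ elements of $\cN_0$.  Cutting $[0,1]$
into $m$ equal intervals and rescaling time writes any element of $\cK(mh)$ as
a product of $m$ elements of $\cK(h)$.  Replace these factors one at a time by
nearest elements of $\cN_0$.  All factors are unitary, so each replacement
moves the product by at most $4\tau$.
\end{proof}

\subsection{Removing the low-weight part of a path}

\begin{proposition}\label{prop:comparison}
Fix $0<\delta\le1$.  If $D$ is large in terms of $\delta$ and
$1\le Q\le D^4$, there is a set $\cN\subset U(D)$ with
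$\log|\cN|\le\sqrt Q\,D^\delta$ such that
\begin{equation}\label{eq:comparison}
 \min_{W\in\cN}r(W^{-1}U)\le\rho(U)+\frac1D
 \qquad\text{for every }U\in U(D).
\end{equation}
\end{proposition}

\begin{proof}
Take $\cN$ from Lemma~\ref{lem:net} with
\[
 h=D^{-\delta/2},\qquad k=\lceil10/\delta\rceil,\qquad
 m=\bigl\lceil2\pi\sqrt{MQ}/h\bigr\rceil.
\]
Then $h^k\le D^{-5}$, and $m\le7\sqrt{MQ}\,D^{\delta/2}\le D^3$ for large $D$.
Since $k$ is fixed and $M$ is of order $(\log D)^2$, for large $D$ we get
\[
 \log|\cN|\le\sqrt Q\,D^{\delta/2}(\log D)^{O_\delta(1)}\le\sqrt Q\,D^\delta,
 \qquad
 \frac\pi2\cdot4mh^k\le\frac1D.
\]

Given $U$, parametrize a minimizing geodesic from $[I]$ to $[U]$ on $[0,1]$
with constant speed $\sqrt Q\,\rho(U)$.  Lift it to $g(t)\in SU(D)$ with
$g(0)=I$.  Then $U=e^{i\phi}g(1)$ for some $|\phi|\le\pi$.  With $u=g'g^{-1}$,
the path $G(t)=e^{i\phi t}g(t)$ runs from $I$ to $U$ and satisfies
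\[
 G'=(L+H)G,\qquad L=i\phi I+Pu\in\mathfrak l,\qquad H=u-Pu.
\]
The definition of the metric gives $\|H\|_0\le\rho(U)$ and
$\|Pu\|_0\le\sqrt Q\,\rho(U)\le\pi\sqrt Q$, where we used
Lemma~\ref{lem:upper}.  Pauli strings have operator norm one, so
$\|Pu\|_{\op}\le\sqrt M\,\|Pu\|_0$ by Cauchy--Schwarz.  Hence
$\|L\|_{\op}\le\pi+\pi\sqrt{MQ}\le mh$.

Let $V$ solve \eqref{eq:ode} with this $L$, so that $V(1)\in\cK(mh)$.  Since
\[
 (V^{-1}G)'=V^{-1}HG,
\]
the path $V^{-1}G$ has bi-invariant speed $\|H\|_0$.  It runs from $I$ to
$V(1)^{-1}U$, and therefore $r(V(1)^{-1}U)\le\rho(U)$.  By
Lemma~\ref{lem:net} and \eqref{eq:chord}, some $W\in\cN$ satisfies
$r(W^{-1}V(1))\le1/D$.  The triangle inequality gives \eqref{eq:comparison}.
\end{proof}

For each fixed $W$, the matrix $W^{-1}U$ is Haar distributed when $U$ is.
Under the hypotheses of Proposition~\ref{prop:comparison}, a union bound thus
yields
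\begin{equation}\label{eq:union}
 \Prob\{\rho(U)\le x\}\le e^{\sqrt Q\,D^\delta}\,\Prob\{r(U)\le x+1/D\}
 \qquad(x\in\mathbb R).
\end{equation}

\section{CUE estimates and the distance threshold}\label{sec:cue}

It remains to bound the lower tail of $r(U)$.  We start with the Szeg\H{o}
inequality for the circular unitary ensemble (CUE).

\begin{lemma}\label{lem:szego}
For all $a_1,\ldots,a_K\in\mathbb C$,
\[
 \E\Bigl|\exp\sum_{k=1}^Ka_k\Tr U^k\Bigr|^2\le\exp\sum_{k=1}^Kk|a_k|^2.
\]
\end{lemma}

\begin{proof}
We use two textbook facts.  First, the complex symmetric functions carry an
inner product in which the Schur functions $s_\lambda$ are orthonormal, while
the monomials $\prod_kp_k^{j_k}$ in the power sums are orthogonal with squared
norms $\prod_kk^{j_k}j_k!$ \cite[Section~I.4]{Macdonald}.  Second, evaluation
at the eigenvalues of $U$ sends the $s_\lambda$ with at most $D$ parts to
distinct irreducible characters of $U(D)$, and all other $s_\lambda$ to zero
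\cite{Bump}.  Irreducible characters are orthonormal, so
$\E|F(U)|^2\le\|F\|^2$ for every symmetric function $F$.  For
$F=\prod_{k\le K}\sum_{j\le N}(a_kp_k)^j/j!$ this reads
\[
 \E\Bigl|\prod_{k=1}^K\sum_{j=0}^N\frac{(a_k\Tr U^k)^j}{j!}\Bigr|^2
 \le\prod_{k=1}^K\sum_{j=0}^N\frac{(k|a_k|^2)^j}{j!}.
\]
Let $N\to\infty$; the integrand converges uniformly on $U(D)$.
\end{proof}

\begin{proposition}\label{prop:tail}
For every $D$ and every $0\le x\le x_\star$,
\[
 \Prob\{r(U)\le x\}
 \le\exp\Bigl\{-\frac{(x_\star^2-x^2)^2D^2}{16\zeta(3)}\Bigr\}
 \le e^{-(x_\star-x)^2D^2/6}.
\]
\end{proposition}

\begin{proof}
The Fourier series
\begin{equation}\label{eq:fourier}
 x_\star^2-\theta^2=4\sum_{k\ge1}\frac{(-1)^{k+1}}{k^2}\cos k\theta
\end{equation}
converges uniformly on $[-\pi,\pi]$.  For $\beta\ge0$ it gives
\[
 \beta D\bigl(x_\star^2-r(U)^2\bigr)
 =2\operatorname{Re}\sum_{k\ge1}a_k\Tr U^k,
 \qquad a_k=\frac{2\beta(-1)^{k+1}}{k^2}.
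\]
Lemma~\ref{lem:szego}, with $K\to\infty$, shows that
$\E\,e^{\beta D(x_\star^2-r(U)^2)}\le e^{4\zeta(3)\beta^2}$.  Markov's
inequality with $\beta=D(x_\star^2-x^2)/(8\zeta(3))$ proves the first bound.
The second holds because $x_\star^2-x^2\ge x_\star(x_\star-x)$ and
$6x_\star^2=2\pi^2>16\zeta(3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:upper}, the event in \eqref{eq:main} is
$\{\rho(U)\le x_\star-\eta\}$, and we may assume $\eta\le x_\star$.  The
hypothesis on $\eta$ gives $\eta D\ge D^\delta$ and
$\sqrt Q\,D^\delta\le D^{-\delta}\eta^2D^2$.  Combining \eqref{eq:union} with
Proposition~\ref{prop:tail} at $x=x_\star-\eta+1/D$, we find
\begin{align*}
 \Prob\{\rho(U)\le x_\star-\eta\}
 &\le\exp\Bigl\{\sqrt Q\,D^\delta-\tfrac16(\eta D-1)^2\Bigr\}\\
 &\le\exp\Bigl\{\Bigl(D^{-\delta}-\tfrac16(1-D^{-\delta})^2\Bigr)\eta^2D^2\Bigr\}.
\end{align*}
The coefficient of $\eta^2D^2$ is below $-1/7$ once $D$ is large in terms of
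$\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fang}]
Take $Q=D^2$, $\delta=1/4$ and $\eta=\eta_D$ in Theorem~\ref{thm:main}.  This
is allowed because $\eta_D\ge D^{-1/8}\ge D^{-1/4}$, and we have
$\eta_D^2D^2=M^{1/2}D^{7/4}$.  Since $\eta_D\to0$, convergence in probability
follows.  Convergence in $L^p$ then follows from $0\le\rho(U)\le x_\star$.
\end{proof}

\section{Ball probabilities and further questions}\label{sec:rate}

For Theorem~\ref{thm:rate} we need one more published result, the
large-deviation principle for the CUE \cite{HiaiPetz}.

\begin{theorem}[Hiai--Petz]\label{thm:HP}
Let $\nu_U$ be the empirical eigenvalue measure of a Haar unitary
$U\in U(D)$.  If $\mathcal O$ is a weakly open and $\mathcal F$ a weakly
closed set of probability measures on $\mathbb T$, then
\[
 \liminf_{D\to\infty}\frac{\log\Prob\{\nu_U\in\mathcal O\}}{D^2}
 \ge-\inf_{\mathcal O}\cI,
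 \qquad
 \limsup_{D\to\infty}\frac{\log\Prob\{\nu_U\in\mathcal F\}}{D^2}
 \le-\inf_{\mathcal F}\cI.
\]
\end{theorem}

We also use the classical identity
\begin{equation}\label{eq:energy}
 \cI(\nu)=\sum_{k\ge1}\frac{|\widehat\nu_k|^2}{k}\in[0,\infty],
 \qquad\widehat\nu_k=\int z^k\,d\nu(z).
\end{equation}
To check it, expand the logarithm to get
$-\iint\log|1-sz\overline w|\,d\nu\,d\nu=\sum_ks^k|\widehat\nu_k|^2/k$ for
$0<s<1$.  As $s\uparrow1$, the quantity
$s^{-1}|1-sz\overline w|^2=(1-s)^2/s+|z-w|^2$ decreases to $|z-w|^2$, so
monotone convergence applies.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The case $x>x_\star$ follows from Lemma~\ref{lem:upper}.  Let $0<x<x_\star$.
Lemma~\ref{lem:upper} and \eqref{eq:union}, with $\delta=\min\{1,\epsilon/4\}$,
give
\[
 \Prob\{r(U)<x\}\le\mu_D\bigl(B_Q([I],x\sqrt Q)\bigr)
 \le e^{o(D^2)}\,\Prob\{r(U)\le x+1/D\}.
\]
Since $r(U)^2=\int\vartheta\,d\nu_U$ and $\vartheta$ is continuous,
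Theorem~\ref{thm:HP} shows that all limit points of the sequence in
\eqref{eq:rate} lie in $[J(x_+),J(x_-)]$ whenever $0<x_-<x<x_+$.  The function
$J$ is finite, as the uniform measure on a short arc about $1$ has finite
energy.  By \eqref{eq:energy}, $\cI$ is convex, so $s\mapsto J(\sqrt s)$ is
convex on $(0,\infty)$.  Hence $J$ is continuous, and the limit in
\eqref{eq:rate} exists and equals $J(x)$.

Put $\Delta=x_\star^2-x^2$.  If $\int\vartheta\,d\nu\le x^2$, then
\eqref{eq:fourier}, \eqref{eq:energy} and Cauchy--Schwarz give
\[
 \Delta\le4\sum_{k\ge1}\frac{|\widehat\nu_k|}{k^2}
 \le4\sqrt{\zeta(3)\,\cI(\nu)}.
\]
Thus $J(x)\ge\Delta^2/(16\zeta(3))>0$.  For the opposite estimate we use the
trial densities of \cite{Fang}.  Fix $K$ and put $Z_K=\sum_{k\le K}k^{-3}$.
When $\Delta$ is small enough,
\[
 d\nu=\Bigl(1+\frac{\Delta}{2Z_K}\sum_{k=1}^K\frac{(-1)^{k+1}}{k}\cos k\theta\Bigr)
 \frac{d\theta}{2\pi}
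\]
is a probability measure.  It satisfies $\int\vartheta\,d\nu=x^2$ by
\eqref{eq:fourier} and $\cI(\nu)=\Delta^2/(16Z_K)$ by \eqref{eq:energy}.  So
$\limsup_{x\uparrow x_\star}J(x)/\Delta^2\le1/(16Z_K)$, and letting
$K\to\infty$ proves \eqref{eq:local}.
\end{proof}

\subsection*{Further questions}

Theorem~\ref{thm:main} gives the typical distance
$(\pi/\sqrt3+o(1))\sqrt Q$ throughout the range $1\le Q\le D^{4-\epsilon}$.
The exponent $4$ cannot be raised, because exact circuit synthesis bounds the
diameter by $O(nD^2)$ for every $Q$ \cite[Lemma~2.6]{LiuZheng}.  The behavior
at $Q=D^{4+o(1)}$ is not determined by our argument.

At $Q=D^2$, the typical distance falls short of $\pi D/\sqrt3$ by at most
$D^{1/2+o(1)}$.  We do not claim that this is optimal.  It would be
interesting to find the true order of this deficit, and of the fluctuations of
the distance about its mean.

\end{document}
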